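\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Additivity for arbitrarily many conjugate pairs]{No input state asymptotically violates additivity for arbitrarily many conjugate pairs of very noisy random quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

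\begin{abstract}
Hastings conjectured that the minimum output entropy is additive on tensor powers of a channel paired with its complex conjugate. We consider Haar random channels with a fixed large output dimension and a large environment, in a range where the pair itself violates additivity. We prove that, as the input dimension grows, the entropy saved per pair by entangling $r$ pairs tends to zero uniformly in $r$. Nothing is assumed about the inputs. As a consequence, the classical capacity of these pairs is given asymptotically by a two-letter formula.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the minimum output entropy of $\Psi^{\otimes r}$, where $\Psi=\Phi\otimes\bar\Phi$ is the conjugate pair of a random quantum channel and $r$ is arbitrary. Recall that $S_{\min}(\Phi)=\min_\rho S(\Phi(\rho))$. Following Hayden and Winter \cite{HW}, Hastings \cite{Ha} used such pairs with a Bell input to show that $S_{\min}(\Psi)<2S_{\min}(\Phi)$ can occur; see \cite{BCN} for sharp results on Haar isometries. He then conjectured that nothing more is gained from further copies:
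\begin{equation}\label{eq:conj}
S_{\min}(\Psi^{\otimes r})\stackrel{?}{=}rS_{\min}(\Psi).
\end{equation}
The purpose of this \emph{two-letter conjecture} was to remove the regularization from the formula for the classical capacity $C_{\rm cl}$.

Fukuda and Nechita \cite{FN1} gave evidence for \eqref{eq:conj} in the random case. For fixed $r$, they proved that products of Bell states are asymptotically optimal among well-behaved inputs, which are chosen independently of the channel. A capacity, however, involves inputs adapted to the channel and the limit $r\to\infty$ in fixed dimension. Bounds valid for all $r$ were obtained in \cite{Mo,FN2} from R\'enyi entropies of higher order, but they do not give \eqref{eq:conj}. Recently, Guo, Yao and Zhou \cite{GYZ} proved the analogue of \eqref{eq:conj} for all channels at integer R\'enyi orders $p\geq2$. Using a construction of Wang, they also showed that \eqref{eq:conj} itself fails for some channels. So a proof for the von Neumann entropy has to use the structure of the channel.

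We give such a proof for Haar random channels with a large environment. Let $V_n:\C^n\to\C^k\otimes\C^{Ln}$ be a Haar isometry, and put
\[
\Phi_n(X)=\Tr_{\C^{Ln}}(V_nXV_n^*),\qquad \Psi_n=\Phi_n\otimes\bar\Phi_n .
\]

\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ with the following property. Fix $c\geq c_0$ and $k\geq k_0(c)$, and let $L=\lceil k/c\rceil$ and $h=(1+c)\log(1+c)-c$. Then, as $n\to\infty$:
\begin{enumerate}[(a)]
\item $\displaystyle\sup_{r\geq1}\Big|\frac1rS_{\min}(\Psi_n^{\otimes r})-S_{\min}(\Psi_n)\Big|\to0$ in probability;
\item $C_{\rm cl}(\Psi_n)-\big[2\log k-S_{\min}(\Psi_n)\big]\to0$ in probability;
\item $S_{\min}(\Psi_n)\leq2S_{\min}(\Phi_n)-h/(2k^2)$ with probability tending to one.
\end{enumerate}
\end{theorem}

Part (c) is the familiar violation, and we include it to show that the theorem concerns non-additive channels. What is new is the supremum in (a): the number of copies may grow arbitrarily fast with $n$. The R\'enyi entropy of order two cannot give this. The deficit $2\log k-S_{\min}(\Psi_n)$ is about $(c\log c)/k^2$, while the Bell output already has a deficit of about $c^2/k^2$ at order two. We do not prove exact equality in \eqref{eq:conj} for finite $n$, and our range of parameters does not contain the case $L=1$ of \cite{FN1}.

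The main step is a rigidity theorem: for any $r$, an input of nearly minimal output entropy has a component in which almost every site belongs to a Bell pair. We obtain it by comparing operators on tensor powers with Gaussian polynomials. This component may have exponentially small weight. We amplify it by a filter on the environment, and then remove the pairs one at a time.

Section \ref{sec:random} collects the properties of the random channel that we use. Section \ref{sec:poly} develops the tools on tensor powers, and Section \ref{sec:output} proves rigidity. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:opt} and \ref{sec:cap}. Appendix \ref{app} contains an inequality for Gaussian polynomials which is needed in Section \ref{sec:output}.

\section{Random quantum channels and their observables}\label{sec:random}

We fix the notation, isolate three estimates that hold with high probability, and apply them to one pair.

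\subsection*{Notation}
Logarithms are natural. Fix $c$ with $\log(1+c)\geq6000$; in particular $h\geq72c$. Put
\[
t=1/(kL),\qquad K=k^2-1,\qquad R=r/K,
\]
so that $tk^2\leq c$ and $tk^2\to c$. The letter $C$ denotes constants depending only on $c$ and on any subscripts. Unless stated otherwise, $o(\cdot)$ and $O(\cdot)$ refer to $k\to\infty$ with auxiliary parameters fixed. They are uniform in the admissible isometries defined below, in $r\geq k^3$, and in all states. Vectors may include a finite-dimensional ancilla.

We write $\tr$ for the normalized trace, $\|X\|_2^2=\tr X^*X$, and $\|\cdot\|_F$ for the Frobenius norm. The \emph{density} of a state is taken with respect to $\tr$. For an input $\alpha$ of $\Psi^{\otimes r}$, set
\[
\Delta(\alpha)=2r\log k-S(\Psi^{\otimes r}(\alpha)),\qquad \Delta_r=\max_\alpha\Delta(\alpha),\qquad \Delta_\infty=\sup_r\Delta_r/r .
\]
Since $\Delta_r\geq r\Delta_1$, Theorem \ref{thm:main}(a) says that $\Delta_\infty-\Delta_1\to0$.

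Let $\Omega$ and $\omega$ be the Bell projections on $\C^n\otimes\C^n$ and $\C^k\otimes\C^k$. Choose a Hermitian orthonormal basis $\sigma_0=1,\sigma_1,\dots,\sigma_K$ of $(M_k,\tr)$. Greek indices run from $1$ to $K$ by default. We have $\sum\sigma_\mu^2=K$ and $\sum\sigma_\mu\otimes\bar\sigma_\mu=k^2\omega-1$. Define
\[
G_\mu=t^{-1/2}\Phi^*(\sigma_\mu),
\]
so that the output of $\Phi$ has density $1+\sqrt t\,\av G\cdot\sigma$.

\subsection*{Admissible isometries}
\begin{definition}
An isometry $V$ is \emph{admissible} if $n\geq k$ and, for all $v\in\R^K$ and $a\in M_K(\C)$,
\begin{gather}
\|v\cdot G\|\leq3|v|,\qquad |\tr(v\cdot G)|\leq|v|/k,\label{G1}\\
\Big\|\sum a_{\mu\nu}(G_\mu G_\nu-\delta_{\mu\nu})\Big\|\leq C_1\|a\|_F,\label{G2}\\
\Big\|\sum a_{\mu\nu}G_\mu\otimes G_\nu\Big\|+\Big\|\sum a_{\mu\nu}G_\mu\otimes\bar G_\nu-(\Tr a)\Omega\Big\|\leq C_1\|a\|_F.\label{G3}
\end{gather}
\end{definition}

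\begin{proposition}\label{prop:adm}
For a suitable $C_1=C_1(c)$ and every large $k$, the isometry $V_n$ is admissible with probability tending to one as $n\to\infty$.
\end{proposition}
\begin{proof}
All random bounds below hold with probability tending to one. Let $Z$ be the column of $kL$ blocks $\sqrt tX_i$, where the $X_i$ are independent complex Ginibre $n\times n$ matrices with entries of variance $1/n$. Take $V=ZJ$ with $J=(Z^*Z)^{-1/2}$; then $\|J-1\|\leq C\sqrt t$. We have $G_\mu=JH_\mu J$, where $H_\mu=H_\mu(Z)=t^{-1/2}Z^*(\sigma_\mu\otimes1)Z$. It suffices to prove the norm bounds for $H$, with $5/2$ in \eqref{G1}. Indeed, inserting $J$ then changes the expressions in \eqref{G2} and \eqref{G3} by at most $C\sqrt{tK}\|a\|_F$.

We use the theorem of Belinschi and Capitaine \cite[Theorem 1]{BC}. For independent GUE families $X,X'$ of the same size, it states that the norm of any polynomial in $X\otimes1$ and $1\otimes X'$ converges almost surely to the norm of its free limit in the minimal tensor product. Ginibre families are covered by taking real and imaginary parts. Finite nets give uniformity in $v$ and $a$.

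The limit of $(H_\mu)$ is a compound free Poisson family, with free cumulants $t^{m/2-1}\tr(\sigma_{\mu_1}\cdots\sigma_{\mu_m})$. By \cite[Lecture 13]{NS}, it is modelled on the full Fock space over $(M_k,\tr)$ by
\[
s_\mu=l_\mu+l_\mu^*+\sqrt t\,\Lambda_\mu .
\]
Here $l_\mu$ creates $\sigma_\mu$, and $\Lambda_\mu$ multiplies the first tensor factor by $\sigma_\mu$. As the limiting trace is faithful, norms in this model bound the limiting norms. We get $\|v\cdot s\|\leq(2+\sqrt{tk})|v|$. From $l_\mu^*l_\nu=\delta_{\mu\nu}$ and $\sum\Lambda_\mu^2\leq K$ we get
\[
\Big\|\sum s_\mu\otimes b_\mu\Big\|\leq(2+\sqrt{tK})\Big(\sum\|b_\mu\|^2\Big)^{1/2},
\]
and hence $\|\sum a_{\mu\nu}s_\mu\otimes s_\nu\|\leq C\|a\|_F$. Also,
\[
s_\mu s_\nu-\delta_{\mu\nu}=l_\mu l_\nu+l_\mu l_\nu^*+l_\mu^*l_\nu^*+\sqrt t\,\Lambda_\mu s_\nu+\sqrt t\,(l_\mu+l_\mu^*)\Lambda_\nu .
\]
Each term contributes at most $C\|a\|_F$, which gives \eqref{G2}.

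For \eqref{G3} we decouple. Let $Z'$ be an independent copy of $Z$ and $Z_\pm=(Z\pm Z')/\sqrt2$. Using $\E\,X_i\otimes\bar X_i=\Omega$, Wick's formula gives
\[
4\,\E\big[H_\mu(Z_+)\otimes\overline{H_\nu(Z_-)}\,\big|\,Z\big]
=H_\mu\otimes\bar H_\nu-(Z^*\sigma_\mu\sigma_\nu Z\otimes1)\Omega-\Omega(Z^*\sigma_\nu\sigma_\mu Z\otimes1)+\delta_{\mu\nu}\Omega .
\]
Sum this against $a_{\mu\nu}$. The left side is at most $C\|a\|_F$, because $Z_+$ and $Z_-$ are independent and the norms involved are uniformly integrable in $n$. Next, $\|\sum a_{\mu\nu}\sigma_\mu\sigma_\nu\|_2\leq\sqrt K\|a\|_F$. Therefore $\sum a_{\mu\nu}Z^*\sigma_\mu\sigma_\nu Z$ is within $C\sqrt{tK}\|a\|_F$ of $\Tr a$. This bounds the second norm in \eqref{G3}. Without the conjugation, the only nonzero contraction between the two legs is $\E\,X_i\otimes X_i^*$, which has norm $1/n$. The correction terms then vanish as $n\to\infty$, which bounds the first norm.

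Finally, $\tr G_\mu$ is centered, and it tends to zero by concentration of the Haar measure.
\end{proof}

\subsection*{Bell projections and a single pair}
From now on $V$ is admissible. We call the inputs of $\Phi$ \emph{top} sites and those of $\bar\Phi$ \emph{bottom} sites. At site $j$, the symbols $G^{(j)},\sigma^{(j)}$ stand for $G,\sigma$ or for their conjugates. Let $\Omega_{jl}$ be the Bell projection if $j$ and $l$ have opposite types, and $0$ otherwise. All graphs and matchings join top sites to bottom sites.

For $X$ acting on site $j$, we have $\Omega_{jl}X\Omega_{jl}=(\tr X)\Omega_{jl}$, and $\|\Omega_{jl}X\Omega_{jl'}\|\leq\|X\|/n$ if $l\neq l'$. So a sum $\Omega_j=\sum_l\Omega_{jl}$ of $d$ terms satisfies
\begin{equation}\label{eq:mono}
\|\Omega_j\|\leq1+d/n,
\end{equation}
and for bounded $d$ it is within $O(1/n)$ of a projection. For any projection $p$ and Hermitian $X$,
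\begin{equation}\label{eq:compress}
\av X\leq\av{pXp}+2\|X\|\sqrt{1-\av p}.
\end{equation}
Together with \eqref{G1}, this gives, for bounded $d$ and in any state,
\begin{equation}\label{eq:mean}
|\av{G^{(j)}}|^2\leq36(1-\av{\Omega_j})+o(1).
\end{equation}

\begin{lemma}\label{lem:inter}
Let $f$ be smooth and convex on $(0,\infty)$, with $f(1)=f'(1)=0$. Let $F$ be Hermitian with $\|F\|=o(1)$, and let $0\leq T\leq b+o(1)$ have relative rank at most $\varrho$, where $0\leq b\leq c$. Then
\[
\tr f(1+F+T)\leq\varrho\,(f(1+b)+o(1))+(f''(1)/2+o(1))\|F\|_2^2 .
\]
\end{lemma}
\begin{proof}
The $\operatorname{rank}T$ largest eigenvalues give the first term. By Weyl interlacing, the other eigenvalues can be matched injectively with eigenvalues of $1+F$ lying on the same side of $1$ and at least as far from it.
\end{proof}

\begin{proposition}\label{prop:pair}
We have $k^2\Delta_1=h+o(1)$. Let $\phi$ be an optimal input vector of $\Psi$, with output density $\Sigma_*$. Then $\av\Omega_\phi=1-o(1)$, and for large $k$,
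\begin{equation}\label{eq:gap}
\Sigma_*\geq\tfrac12,\qquad \Psi^*(\log\Sigma_*)\leq\Delta_1-\tfrac t2\log(1+c)\,(1-\phi\phi^*).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{G3} and \eqref{eq:mean}, an input with $\av\Omega=w$ has output density $1+tw(k^2\omega-1)+F$, where
\[
\|F\|=o(1),\qquad k^2\|F\|_2^2\leq72c(1-w)+o(1).
\]
Lemma \ref{lem:inter} with $f(s)=s\log s-s+1$ gives $k^2\Delta\leq wh+36c(1-w)+o(1)$. For $w=1$, measuring $\omega$ on the output gives $k^2\Delta\geq h-o(1)$. The first two assertions follow, and so does $\Sigma_*\geq1/2$.

For $\phi$ we now have $\|\Sigma_*-1-t(k^2\omega-1)\|_2=o(1/k)$. The logarithm is Lipschitz for $\|\cdot\|_2$ on matrices bounded below by $1/2$. Moreover, $\|\Psi^*(X)-\tr X\|\leq C\|X\|_2/k$ and $\Psi^*(\omega)=k^{-2}+t\Omega+o(t)$. Up to a scalar, $\Psi^*(\log\Sigma_*)$ is therefore within $o(t)$ of $t\log(1+c)\Omega$, which gives the spectral gap. Its expectation in any input $\alpha$ is at most $\Delta(\alpha)\leq\Delta_1$, with equality at $\phi$. Hence $\phi$ is its top eigenvector.
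\end{proof}

By \eqref{G1}, $\log k-S_{\min}(\Phi)\leq\log(1+9t)$. With Proposition \ref{prop:pair}, this proves Theorem \ref{thm:main}(c).

\section{Multi-affine polynomials and their associated operators}\label{sec:poly}

Consider polynomials in $z=(z_j)_{j\leq2r}$, with $z_j\in\C^K$. A polynomial $x$ is \emph{multi-affine} if it is affine in each block $z_j$. It can then be evaluated at
\[
g=(G^{(j)}/\sqrt K)_{j\leq2r}.
\]
Let $\|x\|_{p,\tau}$ be the $L^p$ norm of $x$ when the coordinates are independent complex Gaussians of variance $1/\tau$. Monomials are orthogonal, and we write $\Pi$ for the orthogonal projection onto multi-affine polynomials. Nelson's hypercontractivity and homogeneity give
\begin{equation}\label{eq:nelson}
\|x\|_{4,3\tau}\leq\|x\|_{2,\tau},\qquad \|x\|_{2,4\tau}\leq2^{-\ell}\|x\|_{2,\tau}\ \text{ if all terms of $x$ have degree at least $\ell$.}
\end{equation}

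\subsection*{Comparison with Gaussian moments}
The following is \cite[Theorem 1]{GYZ}, applied to the bipartite operator $TT^*$. That paper also credits independent work of Nilsson.

\begin{theorem}\label{thm:GYZ}
Let $T$ be a linear map from a finite-dimensional Hilbert space to $M_n$ with the operator norm. Then $\|(T\otimes\bar T)^{\otimes r}\|=\|T\otimes\bar T\|^r$.
\end{theorem}

\begin{proposition}\label{prop:moment}
Fix $\tau>0$ and $q\in\{1,2,4,6,\dots\}$. Every multi-affine $x$ satisfies
\[
\|x(g)\|\leq\exp\big(C(\tau+\tau^2)R/q+o(R)\big)\,\|x\|_{2q,\tau}.
\]
\end{proposition}
\begin{proof}
At one site, toss a fair coin and draw complex Gaussian vectors $z^1,\dots,z^q$ with coordinates of variance $1/\tau$. They are all equal on heads, and independent on tails. Put $u^i=\tau\overline{z^i}$ and
\[
\mathcal K=\begin{cases}
1+2u^1\cdot g+K^{-1}u^1\cdot u^1&\text{on heads},\\[2pt]
1+2\sum_{|I|\geq2}\prod_{i\in I}(u^i\cdot g)-2K^{-1}\sum_{i<i'}u^i\cdot u^{i'}&\text{on tails}.
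\end{cases}
\]
Here $I\subseteq\{1,\dots,q\}$, products are ordered, and dot products are bilinear. Set $T(f)=\E[\mathcal Kf]$. Wick's formula gives $T(\prod_{i\in I}z^i_{\mu_i})=\prod_{i\in I}g_{\mu_i}$ for every $I$. Do this independently at all sites. For multi-affine $x_1,\dots,x_q$ we obtain
\[
x_1(g)\cdots x_q(g)=(T\otimes\bar T)^{\otimes r}\big(x_1(z^1)\cdots x_q(z^q)\big).
\]
Let the $x_i$ alternate between $x$ and the polynomial with conjugate coefficients. Theorem \ref{thm:GYZ} and H\"older's inequality give $\|x(g)\|^q\leq\|T\otimes\bar T\|^r\|x\|_{2q,\tau}^q$.

To bound $\|T\otimes\bar T\|$, expand $\mathcal K$ in an orthonormal basis. Its matrix coefficients form three families:
\begin{itemize}
\item $\mathcal A_0$ consists of the scalars $1$ and $\tau/\sqrt K$;
\item $\mathcal A_1$ consists of the matrices $\sqrt{2\tau}\,g_\mu$;
\item $\mathcal A_2$ consists of $O(1)$ copies of fixed multiples of the $g_\mu g_\nu-\delta_{\mu\nu}/K$ and of the words in $g$ of lengths $3,\dots,q$.
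\end{itemize}
For a family $(A_\alpha)$, put $e=\sup_{|a|=1}\|\sum a_\alpha A_\alpha\|^2$ and $s=\sum\|A_\alpha\|^2$. Then $e_0=s_0=1+\tau^2/K$, $e_1\leq C\tau/K$, $s_1\leq C\tau$ and $s_2=O(1)$. We claim that $e_2=O(K^{-2})$. For length two this is \eqref{G2}. For length three, write
\[
g_\lambda g_\mu g_\nu=g_\lambda(g_\mu g_\nu-\delta_{\mu\nu}/K)+g_\lambda\delta_{\mu\nu}/K
\]
and use \eqref{G2} and \eqref{G1} respectively. Each additional letter on the left costs a constant factor, because $\sum\|g_\lambda\|^2\leq9$.

Now $\|T\otimes\bar T\|^2$ is the supremum of $\sum_{\alpha,\beta}|\av{\eta,(A_\alpha\otimes\bar A_\beta)\xi}|^2$ over unit vectors. The families $\mathcal A_i,\mathcal A_j$ contribute at most $\min(e_is_j,e_js_i)$. Hence $\|T\otimes\bar T\|^2\leq1+C(\tau+\tau^2)/K+O(K^{-2})$.
\end{proof}

\subsection*{Quadratic forms}
For a matrix $\Xi$ with $K\times K$ blocks $\Xi_{jl}$, write $g\Xi g=\sum_{a,b}\Xi_{ab}g_ag_b$. We show that a form with small operator norm only sees Bell pairs. The proof uses a joint weak measurement in the manner of Arthurs and Kelly \cite{AK}; compare also \cite{AR}.

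\begin{proposition}\label{prop:quad}
Fix $M$ and $0<\kappa\leq1$. Let $\Xi$ be real symmetric with zero diagonal blocks, $\|\Xi\|_F^2\leq MR$ and $\|\Xi\|\leq\kappa$. Call $(j,l)$ \emph{heavy} if $\|\Xi_{jl}\|_F>\kappa/\sqrt K$. Then $\|g\Xi g\|\leq C_MR$ and
\[
\Big\|g\Xi g-\frac1K\sum_{(j,l)\ \rm heavy}(\Tr\Xi_{jl})\Omega_{jl}\Big\|\leq\big(C_M\kappa^{1/3}+o(1)\big)R .
\]
\end{proposition}
\begin{proof}
Fix a site $j$ and real matrices $B_l$, $l\neq j$. Put $b^l=B_lG^{(l)}$, $b=\sum_lb^l$ and $S_m=\sum_l\|B_l\|_F^m$. We first show that, in any state and for any $s>0$,
\begin{equation}\label{eq:weak}
|\av{G^{(j)}\cdot b}|\leq C\big(\av{|b|^2}^{1/2}+\sqrt K/s+sS_2+s^2\sqrt KS_3\big).
\end{equation}
Add an ancilla $L^2(\R^K,dp)$ in the centered Gaussian state in which each $p_\mu$ has variance $s^2$. Then $x_\mu=i\partial/\partial p_\mu$ has variance $1/(4s^2)$. Set
\[
y_\mu=e^{ip\cdot b}x_\mu e^{-ip\cdot b}=x_\mu+\sum_l\tilde b^l_\mu,\qquad \tilde b^l_\mu=\int_0^1e^{iup\cdot b^l}b^l_\mu e^{-iup\cdot b^l}du .
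\]
The $y_\mu$ commute with each other and with $G^{(j)}$. So \eqref{G1} gives $|\av{G^{(j)}\cdot y}|\leq3\av{|y|^2}^{1/2}$. We have $\E_p\|p\cdot b^l\|^2\leq9s^2\|B_l\|_F^2$ and $\sum_\mu\|b^l_\mu\|^2\leq9\|B_l\|_F^2$. Taylor's formula, whose first-order term is odd in $p$, gives
\[
\|\tilde b^l_\mu-b^l_\mu\|\leq\|p\cdot b^l\|\,\|b^l_\mu\|,\qquad \|\E_p\tilde b^l_\mu-b^l_\mu\|\leq Cs^2\|B_l\|_F^2\|b^l_\mu\| .
\]
Use the first bound in $\av{|y|^2}^{1/2}$ and the second in $\av{G^{(j)}\cdot y}$. This proves \eqref{eq:weak}.

Let $\nu(A)=\sqrt{Kr}\|A\|_F+r\|A\|$, and let $\lambda$ be the best constant in $\|GAG\|\leq\lambda\nu(A)$ for real symmetric $A$. By diagonalizing them, we see that the diagonal blocks of $A$ contribute at most $C\nu(A)$. For the remaining part $A'$, sum \eqref{eq:weak} over $j$ with $s=S_2^{-1/2}$:
\[
\|GA'G\|\leq C\big(r\|GA'^2G\|\big)^{1/2}+C\nu(A').
\]
Since $r\nu(A'^2)\leq\nu(A')^2\leq4\nu(A)^2$, we get $\lambda\leq C+C\sqrt\lambda$. Thus $\lambda\leq C$. In particular, $\|g\Xi g\|\leq C_MR$ and $\|G\Xi^2G\|\leq C_M\kappa r$.

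The heavy blocks satisfy
\begin{equation}\label{eq:heavy}
\sum_{\rm heavy}\|\Xi_{jl}\|_F\leq Mr/(\kappa\sqrt K)=o(r).
\end{equation}
By \eqref{G3}, their part of $G\Xi G$ is $\sum_{\rm heavy}(\Tr\Xi_{jl})\Omega_{jl}+o(r)$. For the other blocks, sum \eqref{eq:weak} over $j$ with $s=\kappa^{-1/3}\sqrt K$. The first term is controlled by $\|G\Xi^2G\|$ and \eqref{eq:heavy}, and gives $C_M\sqrt\kappa\,r+o(r)$. The third gives $o(r)$, and the other two give $C_M\kappa^{1/3}r$.
\end{proof}

\subsection*{Concentrated vectors}
An operator is \emph{$d$-local} if it is a sum of terms acting on at most $d$ sites each. Let $\mathcal O$ be the set of sums of Hermitian terms of norm at most $3$ acting on disjoint sets of one or two sites. We shall use the following fact:
\begin{equation}\label{eq:local}
\text{a $d$-local operator does not connect eigenspaces of $O\in\mathcal O$ that are more than $6d$ apart.}
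\end{equation}
Let $\mathcal H\subset\mathcal O$ consist of the operators $\sum_jv_j\cdot G^{(j)}$ with $|v_j|\leq1$, and $\sum_{e\in\pi}\pm\Omega_e$ with $\pi$ a matching. A unit vector $\xi$ is \emph{$\delta$-concentrated} if
\[
\|e^{H/k}\xi\|\,\|e^{-H/k}\xi\|\leq e^{\delta r/k}\qquad\text{for all }H\in\mathcal H,
\]
and \emph{concentrated} if $\delta=o(1)$. We may assume that $\delta k\to\infty$. By Markov's inequality, $\xi$ is then within $2e^{-\delta r/k}$ of the spectral subspace of $H$ for some interval of length $3\delta r$. Note that $\delta r/k\gg R$.

We produce such vectors by reweighting, a device used for pseudo-distributions in \cite{BKS}.

\begin{proposition}\label{prop:conc}
Let $Y$ be Hermitian and $O(R)$-local, with $\|Y\|\leq2$. Let $\alpha$ be a unit vector with $\|Y\alpha\|\geq\frac12e^{-R/k}$. There is a concentrated vector $\xi$ with $\|Y\xi\|\geq e^{-o(R)}$ such that, for each fixed $\eta>0$,
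\begin{equation}\label{eq:near}
\big\|\mathbf 1\{O\geq\av O_\xi-\eta r\}\,\alpha\big\|\geq e^{-o(r)}\qquad\text{for all }O\in\mathcal O .
\end{equation}
\end{proposition}
\begin{proof}
It suffices to obtain $2\delta$-concentration for each fixed $\delta$. For a bounded number of $H_i\in\mathcal H$ and complex $|s_i|\leq1/k$,
\begin{equation}\label{eq:prod}
\log\Big\|\prod e^{s_iH_i}\Big\|\leq\Big\|\sum(\re s_i)H_i\Big\|+O(r/k^2).
\end{equation}
To see this, differentiate $\prod e^{us_iH_i}$ for $0\leq u\leq1$. In the logarithmic derivative, each local term is conjugated by $O(1)$ factors of the form $1+O(1/k)$.

Put $\lambda=\exp(-k^{-1/4}R)$, $q=\lceil k^{3/2}\rceil$ and $\alpha'=\bigoplus_{i=0}^q\lambda^{-i}Y^i\alpha$. Jensen's inequality gives $\|\alpha'\|\geq\exp(k^{-3/4}r/2)$. Starting from $\alpha'$, repeat the following step. If the normalized current vector is not $\delta$-concentrated, pick a violating $H_i$ and multiply by $e^{\pm H_i/k}$, with a fair sign.

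Suppose that no branch stops within $N$ steps. Then the expected gain in the logarithm of the norm is at least $N\delta r/(2k)$. On the other hand, \eqref{G1} and \eqref{eq:mono} bound $\|\sum\pm H_i\|$ by $C\sqrt r$ times the Euclidean norm of its coefficients. These coefficients form a martingale, so $\E\|\sum\pm H_i\|\leq C\sqrt Nr$. This contradicts \eqref{eq:prod} when $N$ is a large multiple of $\delta^{-2}$.

Hence some $E=\prod e^{H_i/k}$ with $O(1)$ factors makes $\xi_1=E\alpha'/\|E\alpha'\|$ $\delta$-concentrated. Since $\|E^{\pm1}\|\leq e^{O(r/k)}$,
\[
\|EY\alpha'\|^2\geq\lambda^2\big(\|E\alpha'\|^2-\|E\alpha\|^2\big)\geq\tfrac14\lambda^2\|E\alpha'\|^2 .
\]
Let $U(s)=\prod e^{isH_i}$ and $F(s)=U(s)YU(s)^{-1}\xi_1$. By locality of $Y$, the entire function $F$ has exponential type $O(R)$. It is bounded by $2$ on $\R$, and $\|F(-i/k)\|\geq\lambda/2$. So $\log\|F(-i/k)\|$ is at most $O(R/k)$ plus the Poisson integral of $\log\|F\|$. The Poisson kernel gives mass $1/2$ to $[-1/k,1/k]$. Thus $\|F(s)\|\geq e^{-o(R)}$ for some $s$ in this interval. Put $\xi=U(s)^{-1}\xi_1$. By \eqref{eq:prod}, $\|e^{\pm H/k}U(s)^{-1}e^{\mp H/k}\|\leq e^{O(r/k^2)}$, so $\xi$ is $2\delta$-concentrated.

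Finally, replace each exponential in $U(s)^{-1}E$ by its Taylor polynomial of degree $\lceil r/\sqrt k\rceil$. This gives $\xi=T\alpha+o(1)$, where $T$ is $o(r)$-local and $\|T\|\leq e^{o(r)}$. The weight of $\xi$ on $\{O\geq\av O_\xi-\eta r/2\}$ is bounded below. Now \eqref{eq:near} follows from \eqref{eq:local}.
\end{proof}

\section{Output states for arbitrary products of conjugate channels}\label{sec:output}

In this section we show that a concentrated vector is dominated by a Gaussian law built from its one-site means and its Bell weights. Rigidity will follow.

Let $\xi$ be concentrated and fix a small $\delta>0$. Define
\[
m=\av g_\xi,\qquad w_{jl}=(\av{\Omega_{jl}}_\xi-\delta)_+,\qquad \Gamma_{jl}=w_{jl}I_K/K,\qquad \U=\exp\big(m\cdot\partial+\tfrac12\partial\Gamma\partial\big).
\]
By \eqref{eq:mono}, the graph $\{w_{jl}>0\}$ has degrees at most $2/\delta$, and $\sum_lw_{jl}\leq1$. Thus $\|\Gamma\|\leq1/K$ and $\|\Gamma\|_F^2\leq2R$. Also $|m|^2\leq18R$.

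Let $\gamma$ be a standard real Gaussian vector, $\beta_0=(-\Gamma)^{1/2}\gamma$ and $\beta=\beta_0-m$, where the square root is complex symmetric. Then $\U^{-1}y=\E\,y(\cdot+\beta)$ for polynomials $y$. For fixed $\tau$ and $q$, and multi-affine $y$, we have
\begin{equation}\label{eq:shift}
\big(\E\|y(g+\beta)\|^2\big)^{1/2}\leq\exp\big(C(\tau+\tau^2)R/q+o(R)\big)\,\|y\|_{4q,\tau}.
\end{equation}
This follows from Proposition \ref{prop:moment} and the Cauchy--Schwarz inequality. Indeed, if $z$ has variance $1/\tau$, the likelihood ratio of $z+\beta$ with respect to $z$ has second moment at most $\exp(C\tau|m|^2+C\tau^2\|\Gamma\|_F^2)$.

\begin{lemma}\label{lem:exp}
Fix $M$ and $0<\kappa\leq1$. Let $p=v\cdot z+z\Xi z$ be multi-affine, with $\Xi$ complex symmetric, $\|\Xi\|_F^2\leq MR$ and $\|\Xi\|\leq\kappa$. Then
\[
\log\|e^{p(g)}\xi\|\leq\re(v\cdot m+\Tr\Xi\Gamma)+C_M(\kappa^{1/3}+\delta/\kappa)R+o(R+|v|^2).
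\]
\end{lemma}
\begin{proof}
Since $\|p(g)\|\leq C\sqrt R|v|+C_MR$, it suffices to treat $|v|^2=O(R)$. Let $\xi_s$ be the normalization of $e^{sp(g)}\xi$, for $0\leq s\leq1$. Then $\log\|e^{p(g)}\xi\|=\int_0^1\re\av{p(g)}_{\xi_s}ds$. By Taylor expansion, $\xi_s=T\xi+o(1)$, where $T$ is $O(R)$-local and $\|T\|\leq e^{O(R)}$. Concentration and \eqref{eq:local} give
\begin{equation}\label{eq:same}
\av H_{\xi_s}=\av H_\xi+o(r)\qquad\text{for all }H\in\mathcal H .
\end{equation}
In particular, $|\av g_{\xi_s}-m|^2=o(R)$, which settles the linear part.

Apply Proposition \ref{prop:quad} to $\re\Xi$, and put $a_{jl}=\re\Tr\Xi_{jl}$. Then $\sum a_{jl}^2\leq Mr$ and $\sum_{\rm heavy}|a_{jl}|\leq Mr/\kappa$. For fixed $\eta>0$, consider the edges with $|\av{\Omega_e}_{\xi_s}-\av{\Omega_e}_\xi|>\eta$. By \eqref{eq:mono} they form a union of $O(1)$ matchings, so by \eqref{eq:same} there are $o(r)$ of them. Hence we may replace $\xi_s$ by $\xi$ in $\sum_{\rm heavy}a_{jl}\av{\Omega_{jl}}$ at a cost $o(r)$. Replacing $\av{\Omega_{jl}}_\xi$ by $w_{jl}$ costs at most $\delta Mr/\kappa$. Adding the other pairs, for which $|a_{jl}|\leq\kappa$, costs at most $2\kappa r$. The resulting sum is $K\re\Tr\Xi\Gamma$.
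\end{proof}

\begin{theorem}\label{thm:gauss}
Let $\epsilon>0$. If $\delta$ is small enough and $k$ is large enough, then every multi-affine $x$ satisfies
\[
\|x(g)\xi\|\leq e^{\epsilon R}\,\|\U x\|_{2,12c}.
\]
\end{theorem}
\begin{proof}
Put $\tau=12c$ and fix a unit vector $\eta$. On entire functions, define
\[
\varphi(y)=\E\,\av{\eta,(\Pi y)(g+\beta)\xi}.
\]
Since $\varphi(\U x)=\av{\eta,x(g)\xi}$, we must bound the norm of $\varphi$ with respect to $\|\cdot\|_{2,\tau}$. Let $\lambda_d$ be its norm on homogeneous polynomials of degree $d$. By \eqref{eq:shift} with $q=1$ and \eqref{eq:nelson}, we have $\lambda_d\leq2^{-d}e^{CR}$. It is therefore enough to prove $\lambda_d^2\leq e^{\epsilon R}$ for $d\leq CR$.

Let $f$ be the Riesz representative of $\varphi$ in degree $d$. It is multi-affine, and $\varphi(f)=\lambda_d^2$. Moreover, $\overline{f(z')}$ is the value of $\varphi$ on the part of degree $d$ of the reproducing kernel $z\mapsto e^{\tau\overline{z'}\cdot z}$.

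Choose large even integers $A\ll Q$, and put $q=AQ^2$ and $u=A/Q$. Apply \eqref{eq:shift} with $Q$ in place of $\tau$, and then Proposition \ref{prop:app}. This gives
\begin{equation}\label{eq:first}
\lambda_d^2\leq\exp\big((C/A+CA^4/Q+o(1))R\big)\,\big(\E|f(a+S\gamma')|^2\big)^{1/2},
\end{equation}
where $\gamma'$ is a standard real Gaussian vector and
\[
|a|^2=O(R),\qquad \|S\|^2\leq C/A,\qquad \|SS^T\|\leq C/Q,\qquad \|SS^T\|_F^2\leq CAR .
\]
The last factor in \eqref{eq:first} equals $\E[\psi(\gamma')\overline{f(a+S\gamma')}]$ for some $\psi$ of unit $L^2$ norm. It is thus the value of $\varphi$ on the part of degree $d$ of
\begin{equation}\label{eq:kernel}
\exp\Big(\tau\bar a\cdot z+\frac{\tau^2}2z\bar S\bar S^Tz\Big)\,\hat\psi(\tau\bar S^Tz),\qquad \hat\psi(s)=\E\big[\psi(\gamma')e^{s\cdot\gamma'-s\cdot s/2}\big].
\end{equation}
The Bargmann transform is isometric, so $\|\hat\psi\|_{2,1}=1$. Since $\ker\Pi$ is an ideal, we may replace \eqref{eq:kernel} by $e^py$, where $p$ and $y$ are the multi-affine parts of the exponent and of the second factor. The bound on $\|S\|$ gives $\|y\|_{2,C/A}\leq1$.

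Let $\zeta_j=2e^{i\theta_j}$ be independent, with $\theta_j$ of density $(1+\cos\theta)/2\pi$. Then $\E\zeta_j=1$ and $\E\zeta_j^i=0$ for $i\geq2$. Write $y_\zeta(z)=y((\zeta_jz_j)_j)$. Expanding in powers of $\zeta$, we find
\[
(\Pi(e^py))(g+\beta)=\E_\zeta\big[y_\zeta(g+\beta)\,e^{p_\zeta(g+\beta)}\big].
\]
The part of degree $d$ is extracted by averaging over a common phase. So the last factor in \eqref{eq:first} is at most
\[
\sup_{|\zeta_j|=2}\big(\E\|y_\zeta(g+\beta)\|^2\big)^{1/2}\big(\E\|e^{p_\zeta(g+\beta)}\xi\|^2\big)^{1/2}.
\]
By \eqref{eq:shift} with $q=1$ and \eqref{eq:nelson}, the first of these two terms is at most $e^{CR/A+o(R)}$.

For the second, write $p_\zeta=v\cdot z+z\Xi z$. Apply Lemma \ref{lem:exp} to $(v+2\Xi\beta)\cdot z+z\Xi z$, with $M=CA$ and $\kappa=C/Q$. Adding the constant term $p_\zeta(\beta)$ and using $|m\Xi m|\leq18\kappa R$, we get
\[
\log\|e^{p_\zeta(g+\beta)}\xi\|\leq\Big[\re(v\cdot\beta_0+\beta_0\Xi\beta_0+\Tr\Xi\Gamma)+|\Xi\beta_0|^2\Big]+C_A(Q^{-1/3}+\delta Q)R+o(R).
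\]
Note that $\E\,\beta_0\Xi\beta_0=-\Tr\Xi\Gamma$. As $\|\Gamma\|\leq1/K$, the bracket is a quadratic polynomial in $\gamma$ with mean and variance $O(R/K)$, and with Hessian of norm $O(1/K)$. Its exponential moments of fixed order are therefore $e^{o(R)}$. Altogether,
\[
R^{-1}\log\lambda_d^2\leq C/A+CA^4/Q+C_A(Q^{-1/3}+\delta Q)+o(1).
\]
Choose $A$, then $Q$, then $\delta$, and then $k$.
\end{proof}

We can now state the rigidity theorem.

\begin{theorem}\label{thm:rigid}
For every $\epsilon>0$ there is $0<\delta\leq\min(\epsilon,1/4)$ such that the following holds for large $k$, admissible $V$ and $r\geq k^3$. Let $P$ be a projection on the output and $\alpha$ a unit input vector, with
\[
\tr P\leq e^{-(h-\delta)R},\qquad \|\Psi^{*\otimes r}(P)\alpha\|\geq e^{-R/k}.
\]
Then there are a unit vector $\xi$ and a graph $\mathcal G$ with degrees at most $1/\delta$ such that:
\begin{enumerate}[(i)]
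\item $\sum_{e\in\mathcal G}\av{\Omega_e}_\xi\geq(1-\epsilon)r$;
\item $\|\mathbf 1\{O\geq\av O_\xi-\delta^2r\}\,\alpha\|\geq e^{-r}$ for all $O\in\mathcal O$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Psi^{*\otimes r}(P)=x(g)$, where
\[
x(z)=\tr\Big[P\bigotimes_j\big(1+\sqrt{tK}\,z_j\cdot\sigma^{(j)}\big)\Big],\qquad \|x\|_{2,c}\leq1 .
\]
By Proposition \ref{prop:moment} and \eqref{eq:nelson}, truncating $x$ at degree $CR$ changes $x(g)$ by at most $e^{-R}$. Apply Proposition \ref{prop:conc} to the truncation. We get a concentrated $\xi$ satisfying (ii) and $\|x(g)\xi\|\geq e^{-o(R)}$. For any fixed $\epsilon_1>0$, Theorem \ref{thm:gauss} with a suitable threshold $\delta_1$ gives $\|\U x\|_{2,12c}^2\geq e^{-\epsilon_1R}$. Let $\mathcal G=\{e:w_e>0\}$ and $W=\sum_ew_e\leq r$. It remains to show that $W\geq(1-\epsilon)r$.

Let each top site $j$ independently choose at most one bottom site, taking $l$ with probability $w_{jl}$. This gives a random forest $F$, whose components are stars of bounded size. For a set $B$ of sites, define
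\[
\Sigma_B=\sum_\pi\ \bigotimes_{e\in\pi}t(k^2\omega_e-1)\otimes\bigotimes_{j\in B\setminus\pi}\big(1+\sqrt t\,\av{G^{(j)}}_\xi\cdot\sigma^{(j)}\big),
\]
where $\pi$ runs over the matchings of $F$ inside $B$. Write $\Sigma$ when $B$ is the set of all sites. A given matching lies in $F$ with probability $\prod_ew_e$. Hence
\[
\U x=\E_F\,x_F,\qquad x_F(z)=\sum_S\tr\Big[P\Big(\bigotimes_{j\in S}\sqrt{tK}\,z_j\cdot\sigma^{(j)}\otimes\Sigma_{S^c}\Big)\Big].
\]

Let $B$ be contained in a star, with $d_B$ edges of $F$. A matching in $B$ has at most one edge. Collecting the terms that contain some $\omega_e$, we write $\Sigma_B=1+F_B+T_B$. Here $0\leq T_B\leq c+o(1)$ has relative rank at most $d_B/k^2$, by \eqref{eq:mono} with $k$ in place of $n$, and
\[
\|F_B\|=o(1),\qquad \|F_B\|_2^2=t\sum_{j\in B}|\av{G^{(j)}}_\xi|^2+o(k^{-2}).
\]
In particular, $\Sigma_B\geq1/2$ and $\|\Sigma_B-1\|_2=o(1)$. Also $\tr\Sigma_B=1$.

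We claim that $\|x_F\|_{2,12c}^2\leq\tr(\Sigma P)$. The linear map $P\mapsto x_F$ is a tensor product over the stars. So it suffices to show that each factor is a contraction for the Hilbert norm $\tr(\Sigma_BX^*X)^{1/2}$. It sends $1$ to $1$. It sends any $X$ orthogonal to $1$ to a polynomial without constant term. By Bessel's inequality, the squared norm of this polynomial is at most $(\frac1{12}+o(1))\|X\|_2^2\leq\tr(\Sigma_BX^*X)$. This proves the claim.

For $1<p\leq2$, H\"older's inequality now gives
\begin{equation}\label{eq:holder}
e^{-\epsilon_1R}\leq(\tr P)^{1-1/p}\big(\E_F\tr\Sigma^p\big)^{1/p}.
\end{equation}
Apply Lemma \ref{lem:inter} to each star, with $f(s)=s^p-1-p(s-1)$. The number $|F|$ of edges satisfies $\E e^{s|F|}\leq\exp((e^s-1)W)$. By \eqref{eq:mean}, $\sum_j|\av{G^{(j)}}_\xi|^2\leq72(r-W)+o(r)$. Therefore
\[
K\log\E_F\tr\Sigma^p\leq Wf(1+c)+36p(p-1)c\,(r-W)+o(r).
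\]
Since $f(1+c)\leq(p-1)h+C(p-1)^2$, inequality \eqref{eq:holder} yields
\[
(h-36c)(r-W)\leq\Big(\delta+C(p-1)+\frac{2\epsilon_1}{p-1}+o(1)\Big)r .
\]
Choose $p$ close to $1$, then $\epsilon_1$, and then $\delta\leq\delta_1/2$.
\end{proof}

\section{Optimality of products of pairs}\label{sec:opt}

We first show that a pair close to the Bell state can be removed at no loss. We then construct a nearly optimal input which contains many such pairs.

\subsection*{Removing a pair}
As in Shor's argument for entanglement-breaking channels \cite{Sh1}, the correlation of one output with the others is paid for by a measurement on its input.

\begin{proposition}\label{prop:remove}
There is $\epsilon_0=\epsilon_0(c)>0$ such that the following holds for large $k$. Let $\alpha$ be a state of one input pair and a finite-dimensional system $B'$, with $\av\Omega_\alpha\geq1-\epsilon_0$. Let $\rho$ be its marginal on $B'$. Then some measurement on the pair induces an ensemble $(p_x,\rho_x)$ on $B'$ with
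\[
D\big((\Psi\otimes{\rm id})(\alpha)\,\big\|\,k^{-2}1\otimes\rho\big)\leq\Delta_1+\sum_xp_xD(\rho_x\|\rho).
\]
\end{proposition}
\begin{proof}
We use Frenkel's integral formula \cite{Fr}. After a change of variables it reads, for positive matrices $\sigma$ and $\sigma+Y$,
\begin{equation}\label{eq:frenkel}
D(\sigma+Y\|\sigma)-\Tr Y=\int_0^\infty\frac{\Tr(Y-s\sigma)_+}{1+s}ds+\int_0^1\frac{\Tr(-Y-s\sigma)_+}{1-s}ds .
\end{equation}
Its second-order term in $Y$ gives (see also \cite{HT})
\begin{equation}\label{eq:bkm}
\|Y\|_\sigma^2:=\int_0^\infty\Tr\big[(Y(\sigma+s)^{-1})^2\big]ds=2\sum_\pm\int_0^\infty\Tr(\pm Y-s\sigma)_+\,ds .
\end{equation}
This Hilbert norm decreases when $\sigma$ increases. For traceless $Y$, operator concavity of the logarithm gives $D(\sigma+Y\|\sigma)\leq\|Y\|_\sigma^2$. If moreover $\pm Y\leq\sigma$, then \eqref{eq:frenkel} gives $D(\sigma+Y\|\sigma)\geq\frac14\|Y\|_\sigma^2$.

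Take $\phi$ from Proposition \ref{prop:pair}. Put $Q=1-\phi\phi^*$, $\rho_1=\Tr_{\rm pair}(Q\alpha)$ and $\epsilon=\Tr\rho_1\leq2\epsilon_0$. The case $\epsilon=0$ is trivial. Let $I$ be the largest value of $\sum p_xD(\rho_x\|\rho)$ among the finitely many measurements used below. By \eqref{eq:gap}, it suffices to prove
\begin{equation}\label{eq:goal}
D_0:=D\big((\Psi\otimes{\rm id})(\alpha)\,\big\|\,\Psi(\phi\phi^*)\otimes\rho\big)\leq3000\,t\epsilon+I .
\end{equation}

Let $A$ run over the $G_\mu\otimes1$ and $1\otimes\bar G_\nu$, with weight $t_A=t$, and over the $G_\mu\otimes\bar G_\nu$, with weight $t_A=t^2$. Then $\sum t_A\leq C$. Define operators on $B'$ by
\[
Z(\eta)=\langle\eta|\alpha|\phi\rangle+\langle\phi|\alpha|\eta\rangle,\qquad Y_A=\Tr_{\rm pair}\big[Q(A-\av A_\phi)Q\alpha\big].
\]
Expand the output in the basis $\sigma_\mu\otimes\bar\sigma_\nu$. Since $\Sigma_*\geq1/2$,
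\begin{equation}\label{eq:split}
D_0\leq4\sum_At_A\big(\|Z(QA\phi)\|_\rho^2+\|Y_A\|_\rho^2\big).
\end{equation}

\emph{The terms $Z$.} For a unit vector $\eta\perp\phi$ we have $\|\Omega\eta\|=o(1)$. So \eqref{G1} and \eqref{G3} give $\sum t_A|\av{\eta,A\phi}|^2\leq40t$. Let $(e_a)$ be an orthonormal basis of $\phi^\perp$. As $Z$ is real-linear,
\[
\sum_At_A\|Z(QA\phi)\|_\rho^2\leq40t\sum_a\big(\|Z(e_a)\|_\rho^2+\|Z(ie_a)\|_\rho^2\big).
\]
Measure in the basis $(\phi,(e_a))$, and write $\langle e_a|\alpha|e_a\rangle=p_a\rho^a$ with $\Tr\rho^a=1$. Each of $Z=Z(e_a)$ and $Z=Z(ie_a)$ has trace norm at most $2\sqrt{p_a}$, and satisfies $\pm Z\leq s\rho/2+2p_a\rho^a/s$ for all $s>0$. Split the integral in \eqref{eq:bkm} at $s=2\sqrt{p_a}$:
\[
\|Z\|_\rho^2\leq8p_a+4p_a\int_1^\infty\Tr(\rho^a-u\rho)_+\frac{du}u\leq8p_a+4p_aD(\rho^a\|\rho).
\]
Hence these terms contribute at most $2560\,t\epsilon+1280\,tI$ to \eqref{eq:split}.

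\emph{The terms $Y_A$.} We have $\pm Y_A\leq18\rho_1\leq18\rho$. Fix $\delta$ with $2\epsilon_0<\delta<1$. Apply \eqref{eq:bkm} to $Y=Y_A/18$. For $s\leq\delta$, write
\[
\pm Y-s\rho=(\pm Y-\tfrac s\delta\rho_1)+\tfrac s\delta(\rho_1-\delta\rho).
\]
For $\delta\leq s\leq1$, use $\pm Y-s\rho\leq\rho_1-\delta\rho$. For $s\geq1$ the integrand vanishes. This gives
\[
\|Y_A\|_\rho^2\leq\delta\|Y_A\|_{\rho_1}^2+C\Tr(\rho_1-\delta\rho)_+ .
\]
The measurement $\{Q,1-Q\}$ and \eqref{eq:frenkel} give $\log(\delta/\epsilon)\Tr(\rho_1-\delta\rho)_+\leq I$.

Next write $Y_A=y_A\rho_1+Y_A'$ with $Y_A'$ traceless, so that $\|Y_A\|_{\rho_1}^2=\epsilon y_A^2+\|Y_A'\|_{\rho_1}^2$. The number $y_A$ is the difference of the expectations of $A$ in two fixed states. So $\sum t_Ay_A^2\leq Ct$ by \eqref{G1} and \eqref{G3}. Split the outcome $Q$ into the two effects $\frac12Q\big(1\pm(A-\av A_\phi-y_A)/36\big)Q$. The chain rule gives
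\[
I\geq\tfrac12\sum_\pm D(\rho_1\pm Y_A'/36\,\|\,\rho_1)\geq C^{-1}\|Y_A'\|_{\rho_1}^2 .
\]
Hence these terms contribute at most $C\big(\delta t\epsilon+\delta I+I/\log(\delta/\epsilon)\big)$. Choosing $\delta$ and then $\epsilon_0$ small proves \eqref{eq:goal}.
\end{proof}

\subsection*{Finding the pairs}
Theorem \ref{thm:rigid} only finds Bell pairs in a component of exponentially small weight. Filtering the environment amplifies that component without enlarging the support of the output. We choose the filter so that it nearly preserves the range of $V$.

\begin{proposition}\label{prop:find}
There is $\theta>0$ such that the following holds for every large $k$. Given $\eta>0$, if $n\geq n_0(k,\eta)$ and $V$ is admissible, there are $r$, an input state $\alpha$ of $\Psi^{\otimes r}$ and a matching $\pi$ with
\[
|\pi|\geq\theta r,\qquad \Delta(\alpha)\geq(\Delta_\infty-\eta)r,\qquad \sum_{e\in\pi}(1-\av{\Omega_e}_\alpha)\leq\epsilon_0|\pi|/2 .
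\]
\end{proposition}
\begin{proof}
Let $\delta$ be given by Theorem \ref{thm:rigid} for the accuracy $1/2$, and put $\theta=\delta/8$. Let $\epsilon=(\theta\epsilon_0/16)^2$, and let $\delta'$ be given by the same theorem for the accuracy $\epsilon$. Fix $k$ so large that both statements hold and $K\Delta_1\geq h-\min(\delta,\delta')/2$. In the rest of the proof $k$ does not vary.

\emph{Step 1: a ground state.} Let $\eta_1>0$ be small. Take the typical projection for the output of a high tensor power of a nearly optimal input. This gives a large $r$ and a projection $P$ with
\[
\tr P\leq e^{-(\Delta_\infty-\eta_1)r},\qquad \|\Psi^{*\otimes r}(P)\|\geq1-\eta_1 .
\]
Work on the space of all outputs and environments. Let $L_j$ project onto the complement of the range of $V$, or of $\bar V$, at site $j$, and let $\mathcal L=\sum_jL_j$. Let $\psi$ minimize $\av{\mathcal L}$ among unit vectors with $P\psi=\psi$. Then
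\begin{equation}\label{eq:ground}
P\mathcal L\psi=\lambda\psi,\qquad \lambda\leq2\eta_1r .
\end{equation}
Write $\psi=\sum_S\psi_S$, where $L_j\psi_S=\mathbf 1_{j\in S}\psi_S$. Sets with $|S|\leq4\eta_1r$ carry half of the weight. For small $\eta_1$ and large $r$, one of them has $\|\psi_S\|^2\geq e^{-R/k}$.

Let $P'$ be the support projection of $\Tr_SP$, tensored with the identity on $S$. Then $P\leq P'$ and $\tr P'\leq k^{2|S|}\tr P$. Pull $\psi_S/\|\psi_S\|$ back to the inputs outside $S$, regard the sites of $S$ as an ancilla, and supply fresh inputs on $S$. Since $\|P\psi_S\|\geq\av{\psi,\psi_S}=\|\psi_S\|^2$, this vector and $P'$ satisfy the hypotheses of Theorem \ref{thm:rigid}.

The graph in (i) is a union of at most $1/\delta$ matchings, so one of them has total Bell weight at least $\delta r/2$. Apply (ii) to the sum of its Bell projections. There are at most $2^r$ submatchings, so on one of size at least $\delta r/4$ all Bell tests succeed with amplitude at least $(2e)^{-r}$. Delete the edges meeting $S$, and call the result $\pi$. The projections $\hat\Omega_e=(V\otimes\bar V)\Omega(V\otimes\bar V)^*$ commute with all $L_j$. Therefore
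\begin{equation}\label{eq:branch}
|\pi|\geq\theta r,\qquad \Big\|\prod_{e\in\pi}\hat\Omega_e\,\psi\Big\|\geq e^{-3r}.
\end{equation}

\emph{Step 2: the filter.} Write $VV^*=\sum_{\mu=0}^K\sigma_\mu\otimes\re u_\mu$ with unitaries $u_\mu$ on the environment. Let $\Omega_E$ be the Bell projection on the two environments of a pair. For a large integer $m$, define
\[
A=\sum_w(8k^2)^{-|w|}\,w\,\Omega_Ew^*,\qquad N=m^{-1}\log(1+e^mA),
\]
where $w$ runs over all words in the $4k^2$ letters $u_\mu^{\pm1}\otimes1$ and $1\otimes\bar u_\mu^{\pm1}$. Then $\Tr A=2$, and $uAu^*\leq8k^2A$ for each letter $u$. Also $\hat\Omega\leq C_kA$, because the range of $\hat\Omega$ is spanned by $t^{-1/2}(VV^*\otimes1)$ applied to the Bell vectors of the outputs and the environments. Operator monotonicity of the logarithm gives
\begin{equation}\label{eq:N}
(1-C_k/m)\hat\Omega\leq N\leq1+2/m,\qquad \|[N,L_j]\|\leq C_k/m .
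\end{equation}
Each term of $A$ is a multiple of a maximally entangled projection. Hence $\|A_{jl}A_{jl'}\|\leq4/n$ for $l\neq l'$. Since $N\leq e^mA$, it follows that
\begin{equation}\label{eq:Nmono}
\|N_{jl}\hat\Omega_{jl'}\|\leq C_{k,m}/\sqrt n\qquad(l\neq l').
\end{equation}

Put $N_\pi=\sum_{e\in\pi}N_e$, $E=e^{sN_\pi}$ and $\psi_1=E\psi/\|E\psi\|$, where $s$ is large. By \eqref{eq:N}, $\|e^{-sN}\hat\Omega\|\leq e^{1-s}$ once $m$ is large in terms of $s$ and $k$. So \eqref{eq:branch} gives $\|E\psi\|\geq e^{s|\pi|-4r}$. Convexity of $s\mapsto\log\|e^{sN_\pi}\psi\|$ then gives
\[
\av{N_\pi}_{\psi_1}\geq|\pi|-4r/s .
\]
The filter $E$ commutes with $P$, so $P\psi_1=\psi_1$. By \eqref{eq:ground}, $\av{E\mathcal LE^{-1}}_{\psi_1}=\lambda$. Hence, by \eqref{eq:N},
\[
\av{\mathcal L}_{\psi_1}\leq(2\eta_1+C_{k,s}/m)r .
\]

\emph{Step 3: back to an input.} At each site in turn, measure $L_j$, and on the outcome $1$ replace the site by a fixed vector in the range of its isometry. This changes the state by $O(\av{L_j}^{1/2})$ in trace norm, and leaves the joint marginal of the other sites unchanged. So the change in the output entropy is the change in the conditional entropy of one $k$-dimensional output given the others. By the Alicki--Fannes inequality \cite{Wi}, the latter has a concave modulus of continuity depending only on $k$.

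The final state is the image of an input state $\alpha$. The output entropy of $\psi_1$ is at most $\log\operatorname{rank}P$. Given $\eta_2>0$, choose $s$ large, then $m$ large and $\eta_1$ small, all independently of $n$. With $\tilde N=(V\otimes\bar V)^*N(V\otimes\bar V)$, we obtain
\begin{equation}\label{eq:input}
\Delta(\alpha)\geq(\Delta_\infty-\eta_2)r,\qquad \sum_{e\in\pi}\av{\tilde N_e}_\alpha\geq|\pi|-\eta_2r .
\end{equation}
We take $\eta_2\leq\min(\eta,\sqrt\epsilon,\delta'/(4K))$ and $m\geq4/\sqrt\epsilon$.

\emph{Step 4: the pairs are Bell pairs.} Put $O=\sum_{e\in\pi}(\tilde N_e-\Omega_e)\in\mathcal O$. We claim that $\av O_\alpha\leq7\sqrt\epsilon\,r$ for large $n$. With \eqref{eq:input}, this completes the proof.

Suppose not. Take a high tensor power of a purification of $\alpha$, and keep the letters $r,\pi,O$ for the enlarged system. Project this vector on $\{O>7\sqrt\epsilon\,r\}$; by the law of large numbers it barely changes. After normalization, it satisfies the hypotheses of Theorem \ref{thm:rigid} for the accuracy $\epsilon$, together with the typical projection of the output. Let $\xi$ and $\mathcal G$ be given by that theorem. Applying (ii) to $-O$ shows that $\av O_\xi\geq6\sqrt\epsilon\,r$.

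Now let $j$ be the top site of $e\in\pi$, and let $\Omega_j$ be the sum of the Bell projections on the edges of $\mathcal G$ at $j$. By \eqref{eq:N} and \eqref{eq:Nmono},
\[
\Omega_j(\tilde N_e-\Omega_e)\Omega_j\leq2/m+C_{k,m}/\sqrt n .
\]
Apply \eqref{eq:compress}, sum over $e\in\pi$, and use (i). For large $n$ this gives $\av O_\xi\leq5\sqrt\epsilon\,r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that an input $\alpha$ has a pair with $\av\Omega\geq1-\epsilon_0$. Apply Proposition \ref{prop:remove}, taking for $B'$ the outputs of all other sites. The chain rule for relative entropy gives
\[
\Delta(\alpha)\leq\Delta_1+\sum_xp_x\Delta(\alpha_x),
\]
where $\alpha_x$ is the conditional input on the other sites.

Take $\alpha$ and $\pi$ from Proposition \ref{prop:find}, and go through the edges of $\pi$ in a fixed order. Remove an edge in this way if its Bell weight, conditioned on the previous outcomes, is at least $1-\epsilon_0$. Measurements on other sites do not change the average Bell weight of an edge. By Markov's inequality, the number $\nu$ of removed pairs satisfies $\E\nu\geq|\pi|/2\geq\theta r/2$. Equally many top and bottom sites remain, so
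\[
(\Delta_\infty-\eta)r\leq\Delta(\alpha)\leq\E\big[\nu\Delta_1+(r-\nu)\Delta_\infty\big].
\]
Thus $\Delta_\infty-\Delta_1\leq2\eta/\theta$ for every admissible $V$ with $n\geq n_0(k,\eta)$. Since $\eta$ is arbitrary, Proposition \ref{prop:adm} finishes the proof.
\end{proof}

\section{Classical capacity of the conjugate pair}\label{sec:cap}

The Holevo--Schumacher--Westmoreland theorem gives $C_{\rm cl}(\Psi)\leq\Delta_\infty$. For the lower bound, we encode part of the message in the matching between top and bottom sites. Permutations were used in a similar way for entanglement-assisted coding in \cite{Sh2,WH}. In this section $k$ is fixed, and $o(1)$ denotes convergence to zero in probability as $n\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
For $X=A\otimes1+1\otimes B$ with $A,B\in M_k$ traceless and Hermitian, put
\[
f(X)=\max_\rho\big[\Delta(\rho)+\Tr X\Psi_n(\rho)\big].
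\]
As a function of $V_n$, this has a modulus of continuity independent of $n$. Concentration of the Haar measure gives $f(X)=\E f(X)+o(1)$, uniformly for $\|X\|_2\leq1$. The function $\E f$ is convex and invariant under conjugation by $u\otimes\bar u$ for every unitary $u$, so it is minimal at $X=0$. By the minimax theorem, there is an ensemble of inputs with mean value of $\Delta$ at least $\Delta_1-o(1)$, whose average output has both marginals within $o(1)$ of the maximally mixed state.

Write the density of this average output as $\sum_{\mu,\nu=0}^KT_{\mu\nu}\sigma_\mu\otimes\bar\sigma_\nu$. By \eqref{G1}, the block $\mu,\nu\geq1$ of $T$ has norm at most $9t<1$. Hence $\|T\|=1+o(1)$.

Draw $r$ signals independently from the ensemble, and permute their bottom halves uniformly at random. Let $\bar\Sigma$ be the density of the average output. With $\pi$ a uniform permutation of $r$ points,
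\[
\tr\bar\Sigma^2=\E_\pi\prod_{\text{cycles }\mathfrak c\text{ of }\pi}\Tr\big[(TT^T)^{|\mathfrak c|}\big]\leq\|T\|^{2r}\binom{r+k^2-1}r .
\]
The Holevo information of this ensemble is at least $r(\Delta_1-o(1))-\log\tr\bar\Sigma^2$. Letting $r\to\infty$ gives $C_{\rm cl}(\Psi_n)\geq\Delta_1-o(1)$. Part (a) gives the matching upper bound.
\end{proof}

\appendix
\section{Bounds for high moments of Gaussian polynomials}\label{app}

Here we bound a high moment of a polynomial by its second moment under another Gaussian law. The result is in the spirit of Lata\l a's estimates for Gaussian chaoses \cite{La} and of the Gaussian mixtures of Eldan, Lehec and Shenfeld \cite{ELS}. What matters for us is that the exponent of the loss is linear in the degree and cubic in $u$. All constants in this appendix are absolute.

\begin{proposition}\label{prop:app}
Let $x$ be a polynomial of degree at most $\ell$ on $\C^N$. Let $\ell,q\geq1$, $\tau>0$ and $0<u\leq1/2$. There are $a\in\C^N$ and a complex $N\times2N$ matrix $S$ such that, for $\gamma$ standard Gaussian on $\R^{2N}$,
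\[
\|x\|_{2q,\tau}\leq2e^{Cu^3q\ell}\big(\E|x(a+S\gamma)|^2\big)^{1/2},
\]
\[
|a|^2\leq Cq\ell/\tau,\qquad \|S\|^2\leq C/(u\tau),\qquad \|SS^T\|\leq C/\tau,\qquad \|SS^T\|_F^2\leq Cq\ell/\tau^2 .
\]
\end{proposition}
\begin{proof}
Identify $\R^{2N}$ with $\C^N$ through $J=(2\tau)^{-1/2}(I,iI)$. Normalize $\|x\|_{2q,\tau}=1$ and put $f=\log|x|^{2q}$. Let $D(\cdot)$ denote relative entropy with respect to the standard Gaussian law, and let $\gamma',\gamma''$ be independent standard Gaussian vectors. To a random vector $Z$ associate $Y=\frac12Z+\frac{\sqrt3}2\gamma'$. The logarithmic Sobolev inequality gives $D(Y)\leq D(Z)/4$.

Among laws supported in a large ball, maximize
\[
\E f(Z)-D(Z)+2D(Y).
\]
The maximum exists by upper semicontinuity. It is at least $-1$, by the Gibbs variational principle. Hypercontractivity gives $\|x\|_{8q,\tau}\leq C^\ell$, and so $\E f(Z)\leq D(Z)/4+Cq\ell$. The maximizer therefore satisfies
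\begin{equation}\label{eq:max}
\E f(Z)\geq-1,\qquad D(Z)\leq Cq\ell .
\end{equation}

The second variation at the maximum gives $\Var\E[\varphi(Z)|Y]\leq\frac12\Var\varphi(Z)$ for bounded $\varphi$. By duality, $\Var\E[\psi(Y)|Z]\leq\frac12\Var\psi(Y)$ for all $\psi$. Conditionally on $Z$, the vector $Y$ is Gaussian. It follows that $Y$ satisfies the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var\psi(Y)\leq2\,\E\Var(\psi(Y)|Z)\leq2\,\E|\nabla\psi(Y)|^2 .
\end{equation}
In particular, its covariance matrix $\Sigma$ is at most $2I$. Comparing $D(Y)$ with the relative entropy of the Gaussian law with the same mean and covariance, we get
\begin{equation}\label{eq:cov}
|\E Y|^2+\|\Sigma-I\|_F^2\leq Cq\ell .
\end{equation}
Let $\varrho$ be the gradient of the logarithm of the density of $Y$ relative to the Gaussian law. By de Bruijn's identity and the monotonicity of Fisher information, $\E|\varrho(Y)|^2\leq CD(Z)\leq Cq\ell$.

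Next put $Y'=\sqrt u\,Y+\sqrt{1-u}\,\gamma''$. Let $\psi$ have unit norm in $L^2(Y')$ and be orthogonal to the affine functions. Set $F(Y)=\E[\psi(Y')|Y]$, so that $\E F=0$. Gaussian integration by parts and Bessel's inequality give
\[
\E\|\nabla^2F\|_F^2\leq Cu^2,\qquad \E\nabla F=\sqrt{\tfrac u{1-u}}\,\E[\psi(Y')\gamma'']=-\tfrac u{1-u}\,\E[\psi(Y')Y].
\]
The last vector has norm at most $Cu$. Using \eqref{eq:poincare} twice, we obtain $\E F^2\leq Cu^2$.

The relative score of $Y'$ is $\sqrt u\,\E[\varrho(Y)|Y']$. By duality, the bound on $F$ shows that its squared $L^2$ distance from the affine maps is at most $Cu^3q\ell$. This squared distance is the Fisher information of $Y'$ relative to the Gaussian law $\nu$ with the same mean and covariance. The covariance of $\nu$ is at most $2I$, so its logarithmic Sobolev inequality gives $D(Y'\|\nu)\leq Cu^3q\ell$.

Finally, $2Y'/\sqrt u$ is the sum of $Z$ and an independent isotropic Gaussian vector. Since $\log|x|$ is subharmonic, \eqref{eq:max} and the Gibbs variational principle give
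\[
-1/q\leq\E\log|x(2Y'/\sqrt u)|^2\leq Cu^3q\ell+\log\int|x(2y/\sqrt u)|^2d\nu(y).
\]
The last integral is taken under the Gaussian law with mean $2\E Y$ and covariance $\Sigma'=4(\Sigma-I)+4I/u$. Put $a=2J\E Y$ and $S=J\Sigma'^{1/2}$. Since $JJ^T=0$, we have $SS^T=4J(\Sigma-I)J^T$. The stated bounds now follow from \eqref{eq:cov} and $0\leq\Sigma\leq2I$.
\end{proof}

\end{document}
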